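\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\crg{\mathop{\rm cr}}
\def\rcr{\overline{\hbox{\rm cr}}}
\def\pscr{\widetilde{\hbox{\rm cr}}}

\begin{document}

\title{On $(\le k)$-edges, $3$-decomposability, and crossings\\ of geometric drawings of $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rcr(n)$ and $\pscr(n)$ be the least numbers of crossings in a rectilinear and in a pseudolinear drawing of $K_n$. We raise the lower bound on both from $\frac{277}{729}\binom n4-O(n^3)$, where $\frac{277}{729}=0.379972\ldots$, to
\[
\tfrac{2}{27}(15-\pi^2)\tbinom n4-O(n^3),\qquad \tfrac{2}{27}(15-\pi^2)=0.380029\ldots
\]
\'Abrego, Cetina, Fern\'andez-Merchant, Lea\~nos, and Salazar proved this bound for $3$-decomposable point sets and conjectured it for all point sets. We show that their bound on the number of $(\ge k)$-edges holds for every set up to an explicit defect. The same defects force additional $(\le k)$-edges for $k<4n/9$, and these outweigh the loss. We also prove that the rectilinear crossing constant is strictly larger than $\frac{2}{27}(15-\pi^2)$.
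\end{abstract}

\section{Introduction}

We study the rectilinear crossing number of $K_n$ through its relation to $k$-edges. Throughout, $P$ is a set of $n$ points in the plane with no three on a line, and $y_+$ stands for $\max\{y,0\}$.

Write $\crg(P)$ for the number of crossing pairs among the segments spanned by $P$, and $\rcr(n)$ for the minimum of $\crg(P)$ over all such sets. For $0\le k\le n/2-1$, a pair of points of $P$ is a \emph{$k$-edge} if its line has exactly $k$ points of $P$ on one side. Let $E_{\le k}(P)$ count the $j$-edges with $j\le k$, and let $E_{\ge k}(P)=\binom n2-E_{\le k-1}(P)$. \'Abrego and Fern\'andez-Merchant \cite{AF} and Lov\'asz et al.\ \cite{LVWW} showed that
\begin{equation}\label{identity}
\crg(P)=\sum_{k=0}^{\lfloor n/2\rfloor-2}(n-2k-3)E_{\le k}(P)+O(n^3).
\end{equation}

The known lower bounds on $E_{\le k}$ are best compared using the function
\[
B(x)=\frac32x^2+\frac32\Big(x-\frac n3\Big)_+^2+\frac32\sum_{j\ge2}j(j+1)(x-c_jn)_+^2,
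\qquad c_j=\frac12-\frac1{3j(j+1)}.
\]
Note that $c_2=4/9$. Up to lower order terms, $E_{\le k}(P)$ is at least the first term of $B(k)$ by \cite{AF,LVWW}, and at least the sum of the first two terms by Aichholzer et al.\ \cite{AGOR}. \'Abrego et al.\ \cite{source} proved that the latter bound is tight up to $k\approx4n/9$. For larger $k$, their Central Theorem bounds $E_{\ge k}$ in terms of the number of $(k-1)$-edges. It gives $E_{\ge k}\le\frac59n^2\sqrt{1-2k/n}+o(n^2)$, and with it the lower bound in
\begin{equation}\label{old}
\frac{277}{729}\binom n4-O(n^3)\le\rcr(n)\le0.3804492\binom n4+O(n^3).
\end{equation}
The upper bound is due to Aichholzer et al.\ \cite{ADFGH}. To our knowledge, both are the best bounds published so far.

More is known for \emph{$3$-decomposable} sets. Such a set splits into three equal parts so that, for each part, some orthogonal projection onto a line shows it between the other two. For these sets, \'Abrego et al.\ \cite{ACFLS} obtained the whole series $B(k)$, and deduced that $\crg(P)\ge\frac2{27}(15-\pi^2)\binom n4-O(n^3)$. They conjectured that neither inequality needs the hypothesis; see the last section of \cite{source}. We prove the conjecture on crossings.

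Our main tool is Theorem \ref{central} in Section \ref{sec:central}. It bounds $E_{\ge k}$ for an arbitrary set by the $3$-decomposable bound plus a \emph{defect}, which measures the failure of $3$-decomposability after some outer points are removed. It is used as follows.

\begin{enumerate}
\item In Section \ref{sec:edges} we deduce that, for $k\ge4n/9$, the bound $B(k)$ holds up to one defect and lower order terms (Corollary \ref{explicit}). We also show that the defects can be \emph{added} to the bound of \cite{AGOR} (Theorem \ref{outer}).

\item In Section \ref{sec:cross} we show that in Identity (\ref{identity}) the additions exceed the losses. This gives Theorem \ref{crossing}:
\[
\rcr(n)\ge\pscr(n)\ge\frac2{27}(15-\pi^2)\binom n4-O(n^3),
\]
where $\pscr(n)$ is the pseudolinear crossing number. About $12\%$ of the gap in (\ref{old}) is thereby closed.

\item In Section \ref{sec:strict} we show that $\lim\rcr(n)/\binom n4$ is strictly larger than the conjectured lower bound (Theorem \ref{strict}).
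\end{enumerate}

Several ingredients come from earlier work. Removing three extreme points at a time, and counting the ``good'' edges that survive, is the method of \cite{AGOR}. The triples in Lemma \ref{triple} are a version of the simplicial half-nets of \cite{AGOR2}. Inequality (\ref{flow}) is the degree inequality of \cite{BS,ACFLS}, and cutting an order into blocks is in the spirit of Welzl \cite{W}. That sets with the fewest $(\le k)$-edges for all $k<n/3$ are $3$-decomposable was shown by Cetina et al.\ \cite{CHLV}. What is new here is the defect, its appearance with opposite signs in Theorems \ref{central} and \ref{outer}, and the comparison of the two.

\section{Allowable sequences and their defects}\label{sec:allow}

Except in Section \ref{sec:strict}, we work with the allowable sequences of Goodman and Pollack \cite{GP}. A \emph{simple allowable sequence} $\Pi$ on an $n$-set $P$ is a doubly infinite sequence of permutations of $P$ with two properties: consecutive terms differ by transposing two adjacent elements, and terms $\binom n2$ apart are reverses of each other. Projecting a generic point set onto a rotating line produces such a sequence. In general, $\Pi$ describes a pseudolinear drawing of $K_n$ with $\crg(\Pi)$ crossings, and Identity (\ref{identity}) remains valid \cite{AF,LVWW}. The minimum of $\crg(\Pi)$ is $\pscr(n)$, so $\pscr(n)\le\rcr(n)$.

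We let the transpositions happen at distinct real instants, in such a way that the permutation at time $t+1$ is the reverse of the one at time $t$. A \emph{period} thus has length $2$. Every $Q\subseteq P$ inherits an allowable sequence, with the same clock, by ignoring the other points.

A transposition of the elements in positions $g$ and $g+1$ of $Q$ happens at \emph{gate $g$ of $Q$}. Each pair is transposed twice per period, at gates of the form $g$ and $|Q|-g$. For $k<|Q|/2$, let $N_k(Q)$ be the number of transpositions per period at gates $\le k$ of $Q$. Then $N_k(Q)=E_{\le k-1}(Q)$, and $N_k(Q)=0$ for $k\le0$.

A point is \emph{extreme} in $Q$ if it is first in $Q$ at some time $t$. It then moves only to the right from $t$ to $t+1$, and only to the left from $t+1$ to $t+2$. Hence it passes each gate exactly twice per period. A point is \emph{late} at a given time if its position in $Q$ exceeds $|Q|/2$.

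\begin{lemma}\label{triple}
If $|Q|\ge3$, then there are a set $T$ of three extreme points of $Q$ and closed time intervals $I_1,I_2,I_3$, possibly of length zero and with disjoint interiors modulo $2$, such that the following hold.
\begin{enumerate}
\item[(a)] Whenever no point of $T$ is being transposed, at least one point of $T$ is late. In the interior of each $I_i$, at least two are late.
\item[(b)] Each endpoint of $I_i$ is the instant of a transposition involving $T$. The right endpoint of $I_{i+1}$ and the left endpoint of $I_i$ differ by $1$ modulo $2$, with indices taken modulo $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Just before a transposition at gate $1$, the first, second, and last points are all extreme. So there are at least three extreme points.

For each extreme point $a$, mark the instants $t_a+2\mathbb Z$ at which $a$ passes gate $\lfloor|Q|/2\rfloor$ to the right. At time $t_a+1$ it passes gate $\lceil|Q|/2\rceil$ to the left, so $a$ is late throughout $(t_a,t_a+1)$. Consecutive marks are at most $1$ apart, because the point that is first at time $t$ has a mark in $(t,t+1)$.

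If a period contains four or more marks, then it contains two disjoint pairs of adjacent gaps, and one of these pairs has total length at most $1$. Discard the extreme point whose mark separates the two gaps of that pair. Repeating this, we are left with a set $T$ of three points, whose marks satisfy $t_i<t_{i+1}\le t_i+1$ and $t_{i+3}=t_i+2$.

Put $I_i=[t_{i+1},t_i+1]$. These intervals have disjoint interiors because $t_i+1=t_{i+3}-1\le t_{i+2}$. The point with mark $t_i$ is late in $(t_i,t_{i+1})$. The points with marks $t_i$ and $t_{i+1}$ are both late in the interior of $I_i$. This proves (a), and (b) is clear from the definition of $I_i$.
\end{proof}

Let $Q'=Q\setminus T$. By (b), the order of $Q'$ does not change at the endpoints of the intervals. The three \emph{reference permutations} of $Q'$ are its orders at the left endpoint of $I_1$, the right endpoint of $I_2$, and the left endpoint of $I_3$. For $p\in Q'$, let $d(p)$ be the smallest position of $p$ in a reference permutation. For integers $h\ge0$ define
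\[
\nu(h)=|\{p\in Q':d(p)\le h\}|,\qquad \delta(h)=\min\{3h,|Q'|\}-\nu(h),\qquad D=\sum_{h\ge0}\delta(h).
\]
We call $D$ the \emph{defect}. When $3$ divides $|Q'|$, it vanishes exactly if the initial thirds of the reference permutations partition $Q'$. Clearly $\nu(h)\le3h$, and the first two reference permutations are reverses of each other. Therefore
\begin{equation}\label{shape}
\delta\ge0,\quad \delta\text{ is nonincreasing for }h\ge|Q'|/3,\quad \delta(h)=0\text{ for }h\ge|Q'|/2.
\end{equation}

\begin{lemma}\label{step}
Let $1\le k<|Q|/2$.
\begin{enumerate}
\item[(i)] At least $6k-3$ transpositions per period at gates $\le k$ of $Q$ involve $T$.
\item[(ii)] Every transposition at a gate $\le k-2$ of $Q'$ is at a gate $\le k$ of $Q$.
\item[(iii)] At least $3(k-1)-\nu(k-1)$ transpositions per period at gate $k-1$ of $Q'$ are at gates $\le k$ of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
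Each point of $T$ passes the first $k$ gates $2k$ times per period. Each of the three pairs in $T$ is transposed there at most once per period. This gives (i).

A transposition at gate $g$ of $Q'$ is at gate $g+i$ of $Q$, where $i$ is the number of points of $T$ before the transposed pair. If $g\le k-2$ and $i=3$, then $T$ lies in the first $g+2\le k$ positions of $Q$, contrary to Lemma \ref{triple}(a). This gives (ii).

Let $h=k-1$; we may assume $h\ge1$. If $g=h$ and $i\ge2$, then two points of $T$ lie in the first $k$ positions of $Q$, and so are not late. By Lemma \ref{triple}(a) this cannot happen during $I_1$, $I_2$, or $I_3$. It therefore suffices to show that $\gamma_1+\gamma_2+\gamma_3\ge3h-\nu(h)$, where $\gamma_l$ counts the transpositions at gate $h$ of $Q'$ during $I_l$.

Let $C_l$ be the set of points that stay in the first $h$ positions of $Q'$ throughout $I_l$. Then $|C_l|\ge h-\gamma_l$, and $d(p)\le h$ for $p\in C_l$. Any two of the intervals contain mutually reversed permutations by Lemma \ref{triple}(b), and $2h\le|Q'|$. So $C_1,C_2,C_3$ are pairwise disjoint, and $\nu(h)\ge3h-\gamma_1-\gamma_2-\gamma_3$.
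\end{proof}

We now apply Lemma \ref{triple} repeatedly. Put $P_0=P$. For $1\le r\le n/3$, let $T_r$ be a triple given by the lemma for $Q=P_{r-1}$, and let $P_r=P_{r-1}\setminus T_r$. Write $d_r,\nu_r,\delta_r,D_r$ for the resulting quantities on $P_r$. These choices are made once and do not depend on $k$. If $k<n/2$, then $k-2r<|P_r|/2$ for every $r$, so Lemma \ref{step} applies to $P_r$ with $k-2r$ in place of $k$ as long as $k-2r\ge1$.

\section{The central bound}\label{sec:central}

\begin{theorem}\label{central}
Let $\Pi$ be a simple allowable sequence on $n$ points, and let $1\le k<n/2$. Let $j\ge2$, and let $b_0,\dots,b_{j-1}$ be nonnegative integers with sum $n/3$ and with $r=b_{j-1}\ge1$. Then
\[
E_{\ge k}(\Pi)\le3\sum_{i=0}^{j-1}\left[\binom{b_i}2+\Big(i+\frac12\Big)(n-2k-1)\,b_i\right]+D_r .
\]
\end{theorem}

\begin{proof}
Call the gates $k+1,\dots,n-k-1$ of $P$ \emph{central}; there are $w=n-2k-1$ of them. Let $H$ be the graph on $P$ whose edges are the pairs transposed at central gates. It has $E_{\ge k}(\Pi)$ edges. Put $Q=P_r$ and $R=P\setminus Q$. Let $e(R)$, $e(Q)$, and $e(R,Q)$ count the edges of $H$ inside $R$, inside $Q$, and between them.

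\subsubsection*{The degree inequality}

Fix a point $p$ and a time $t$ at which no transposition happens. Between $t$ and $t+1$, the point $p$ moves right past each point that follows it at time $t$, and left past each point that precedes it. Its passages through any one gate alternate in direction. Summing over the central gates, at time $t$ we have
\begin{equation}\label{flow}
|\{\text{neighbors of $p$ after $p$}\}|-|\{\text{neighbors of $p$ before $p$}\}|\le w .
\end{equation}

\subsubsection*{Edges that meet $R$}

For $1\le\ell\le r$, exactly $3(n-3\ell)+3$ pairs in $P_{\ell-1}$ meet $T_\ell$. By Lemma \ref{step}(i) and $\ell-1$ applications of Lemma \ref{step}(ii), at least $6(k-2\ell+2)-3$ of them are transposed at gates $\le k$ of $P$. (This is trivial if $k-2\ell+2\le0$.) Hence at most $3(w+\ell-1)$ of them are edges of $H$, and
\begin{equation}\label{meetR}
e(R)+e(R,Q)\le3wr+3\binom r2 .
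\end{equation}

Next, list the points of $T_1,T_2,\dots,T_r,Q$ in this order, and direct each edge of $H$ from its earlier to its later end in the list. A point $p\in T_\ell$ is first in $P_{\ell-1}$ at some time. At that time, all the points before $p$ belong to earlier triples. By (\ref{flow}), the outdegree of $p$ exceeds its indegree by at most $w$. Summing over $p\in R$ gives
\begin{equation}\label{cut}
e(R,Q)\le3wr .
\end{equation}

\subsubsection*{Edges inside $Q$}

Write $d=d_r$. For $0\le i\le j-2$ let $\tau_i=b_{i+1}+\dots+b_{j-2}$, so that $\tau_{j-2}=0$ and $\tau_0+b_0=|Q|/3$. For an integer $h\ge1$, let $i(h)$ be the least $i\ge0$ with $\tau_i<h$. This is a nonincreasing function of $h$. Give each $p\in Q$ the \emph{weight}
\[
\psi(p)=i(d(p))+\tfrac12\le j-\tfrac32 .
\]

For each $p\in Q$ choose a reference permutation in which $p$ has position $d(p)$, and write $u\prec p$ if $u\in Q$ precedes $p$ in it. Observe that $u\prec p$ implies $d(u)<d(p)$, and hence $\psi(u)\ge\psi(p)$. Let $\sigma(p,u)=-1$ if $u\prec p$, and $\sigma(p,u)=1$ otherwise. Apply (\ref{flow}) at a time when $Q$ is in the order chosen for $p$. We get
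\[
\sum_{u\in Q,\ pu\in H}\sigma(p,u)\le w+|\{\text{neighbors of $p$ in $R$}\}| .
\]
Multiply by $\psi(p)$, sum over $p\in Q$, and use (\ref{cut}):
\begin{equation}\label{weighted}
\sum_{pu\in H,\ p,u\in Q}\big(\psi(p)\sigma(p,u)+\psi(u)\sigma(u,p)\big)\le w\sum_{p\in Q}\psi(p)+3\Big(j-\frac32\Big)wr ,
\end{equation}
where each edge appears once on the left.

If neither $u\prec p$ nor $p\prec u$, then the term of the edge $pu$ is $\psi(p)+\psi(u)\ge1$. If $u\prec p$, then $p\not\prec u$, and the term is the nonnegative integer $\psi(u)-\psi(p)$. So the left side of (\ref{weighted}) is at least $e(Q)$ minus the number of pairs $u\prec p$ of equal weight.

Fix $p$ and let $i=i(d(p))$. There are $d(p)-1$ points $u\prec p$. The first $\tau_i$ of them have $d(u)\le\tau_i$, and so have larger weight than $p$. Thus at most $d(p)-1-\tau_i$ of them have the same weight as $p$. It follows that
\begin{equation}\label{inQ}
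e(Q)\le\sum_{p\in Q}\varphi(d(p))+3\Big(j-\frac32\Big)wr,
\quad\text{where }\varphi(h)=\Big(i(h)+\frac12\Big)w+h-1-\tau_{i(h)} .
\end{equation}

\subsubsection*{Isolating the defect}

We have $\varphi(h+1)\le\varphi(h)+1$ for all $h\ge1$. Indeed, equality holds if $i(h+1)=i(h)$. Otherwise $\tau_{i(h+1)}=h$, and then $\varphi(h+1)=(i(h+1)+\frac12)w\le\varphi(h)$.

Label the points of $Q$ as $p_1,p_2,\dots$ in nondecreasing order of $d$. Since $\nu_r(h)\le3h$, we have $d(p_l)\ge\lceil l/3\rceil$. Moreover,
\[
\sum_l\big(d(p_l)-\lceil l/3\rceil\big)=\sum_{h\ge0}\Big[\big(|Q|-\nu_r(h)\big)-\big(|Q|-\min\{3h,|Q|\}\big)\Big]=D_r .
\]
Exactly $b_i$ integers $h\in[1,|Q|/3]$ satisfy $i(h)=i$, namely $\tau_i+1,\dots,\tau_i+b_i$. Therefore
\[
\sum_{p\in Q}\varphi(d(p))\le3\sum_{h=1}^{|Q|/3}\varphi(h)+D_r=3\sum_{i=0}^{j-2}\left[\binom{b_i}2+\Big(i+\frac12\Big)wb_i\right]+D_r .
\]
Substitute this in (\ref{inQ}) and add (\ref{meetR}). The remaining terms sum to $3\binom r2+3(j-\frac12)wr$, which is the term $i=j-1$ of the statement.
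\end{proof}

\section{Lower bounds for the number of $(\le k)$-edges}\label{sec:edges}

We first optimize Theorem \ref{central}. It is convenient to use a real parameter $m\in[1,n/9]$, which plays the role of $n-2k$. Let $j=j(m)\ge3$ be the integer with
\begin{equation}\label{regime}
\frac{2n}{3j(j+1)}<m\le\frac{2n}{3j(j-1)},\qquad\text{and put}\qquad\rho(m)=\frac n{3j}-\frac{(j-1)m}2 .
\end{equation}
Then $0\le\rho(m)<\frac{2n}{3j(j+1)}\le n/18$. Also $j^2\le\frac32j(j-1)\le n/m$.

\begin{corollary}\label{explicit}
Suppose that $3$ divides $n$, that $1\le m\le n/9$, and that $\rho(m)$ is not an integer. If $x=(n-m)/2$, then
\[
N_{\lfloor x\rfloor}(P)\ge B(x)-D_{\lceil\rho(m)\rceil}-O(n^2/m),
\]
where the implied constant is absolute.
\end{corollary}

\begin{proof}
Let $\mu=\frac n{3j}+\frac{(j-1)m}2$, and let $\beta_i=\mu-im$ for $0\le i\le j-1$. These numbers are positive, their sum is $n/3$, and $\beta_{j-1}=\rho(m)$. Round $\beta_{j-1}$ up, and round each other $\beta_i$ up or down, so that the resulting integers $b_i$ still have sum $n/3$. Define
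\[
f(y_0,\dots,y_{j-1})=3\sum_{i=0}^{j-1}\Big[\frac{y_i^2}2+\Big(i+\frac12\Big)my_i\Big].
\]
All partial derivatives of $f$ at $\beta$ equal $3(\mu+m/2)$. Hence $f(b)=f(\beta)+\frac32\sum(b_i-\beta_i)^2\le f(\beta)+3j/2$. For $k=\lfloor x\rfloor$ we have $n-2k-1\le m+1$, so Theorem \ref{central} gives
\[
E_{\ge k}(\Pi)\le f(b)+jn+D_{\lceil\rho(m)\rceil}\le f(\beta)+D_{\lceil\rho(m)\rceil}+O(n^2/m).
\]

It remains to check that $f(\beta)=n^2/2-B(x)$. We have $f(\beta)=\frac32\sum_i(\mu^2-i^2m^2)+\frac{mn}2=\Phi_j$, where
\[
\Phi_i=\frac{n^2}{6i}+\frac{imn}2-\frac{(i^3-i)m^2}8 .
\]
Expanding both sides shows that
\[
\Phi_2=\frac{n^2}2-\frac32x^2-\frac32\Big(x-\frac n3\Big)^2
\qquad\text{and}\qquad
\Phi_i-\Phi_{i+1}=\frac32\,i(i+1)(x-c_in)^2 .
\]
Condition (\ref{regime}) says that $c_{j-1}n\le x<c_jn$. Thus
\begin{equation}\label{Phi}
\Phi_j=n^2/2-B(x).\qedhere
\end{equation}
\end{proof}

In the next theorem the defects work in our favor. Without the last sum, it is the asymptotic form of the bound of Aichholzer et al.\ \cite{AGOR}, which was extended to allowable sequences in \cite{ABFLS}.

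\begin{theorem}\label{outer}
For every simple allowable sequence on $n$ points and $1\le k<n/2$,
\[
N_k(P)\ge\frac32k^2+\frac32\Big(k-\frac n3\Big)_+^2+\sum_{r=1}^{\lceil k/2\rceil}\delta_r(k-2r+1).
\]
\end{theorem}

\begin{proof}
Let $1\le r\le\lceil k/2\rceil$ and $h=k-2r+1$. The three families of transpositions in Lemma \ref{step} are disjoint. Applying the lemma to $P_{r-1}$ with parameter $h+1$ gives
\[
N_{h+1}(P_{r-1})\ge N_{h-1}(P_r)+(6h+3)+\big(3h-\nu_r(h)\big).
\]
Here $3h-\nu_r(h)=(3h-|P_r|)_++\delta_r(h)=3(k-n/3-r+1)_++\delta_r(h)$. Now sum over $r$. The terms $6h+3$ add up to $3\binom{k+1}2\ge\frac32k^2$. Since $k-n/3\le k/2$, the terms $3(k-n/3-r+1)_+$ add up to at least $\frac32(k-n/3)_+^2$.
\end{proof}

\section{The crossing number}\label{sec:cross}

\begin{theorem}\label{crossing}
$\displaystyle\rcr(n)\ge\pscr(n)\ge\frac2{27}(15-\pi^2)\binom n4-O(n^3)$.
\end{theorem}

\begin{proof}
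Deleting at most eight points creates no crossings, so we may assume that $9$ divides $n$. Let $\Pi$ be a simple allowable sequence on $n$ points. Since $\int_k^{k+1}(n-2x)\,dx=n-2k-1$, Identity (\ref{identity}) can be written as
\begin{equation}\label{integral}
\crg(\Pi)=\int_0^{(n-1)/2}(n-2x)N_{\lfloor x\rfloor}(P)\,dx+O(n^3).
\end{equation}
We use Theorem \ref{outer} for $x<4n/9$. For $x\ge4n/9$ we use Corollary \ref{explicit} with $m=n-2x$; it excludes only finitely many values of $x$. Collecting the terms that belong to each $r$, we obtain
\begin{equation}\label{balance}
\crg(\Pi)\ge\int_0^{n/2}(n-2x)B(x)\,dx+\sum_{1\le r<n/18+1}(\Gamma_r-\Omega_rD_r)-O(n^3),
\end{equation}
where
\[
\Gamma_r=\sum_{h=0}^{4n/9-2r}(n-4r-2h+1)\,\delta_r(h)
\qquad\text{and}\qquad
\Omega_r=\frac12\int_{\{m\in[1,n/9]\,:\,\lceil\rho(m)\rceil=r\}}m\,dm .
\]
Here $\Gamma_r$ comes from the values $k=h+2r-1\le4n/9-1$ in Theorem \ref{outer}. The nonnegative contributions of larger $r$ have been dropped; those $r$ incur no loss, because $\rho(m)<n/18$. The following two lemmas are proved at the end of the section.

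\begin{lemma}\label{loss}
If $1\le r<n/18+1$, then $\Omega_r\le\frac9{10}\left(\frac n9-r+1\right)$.
\end{lemma}

\begin{lemma}\label{gain}
If $1\le r<n/18+1$, then $\Gamma_r\ge\Omega_rD_r$.
\end{lemma}

By Lemma \ref{gain}, the sum in (\ref{balance}) is nonnegative. The integral is evaluated as in \cite{ACFLS}. We use
\[
\int_c^{1/2}(1-2y)(y-c)^2\,dy=\frac16\Big(\frac12-c\Big)^4
\qquad\text{and}\qquad
\sum_{j\ge2}\frac1{j^3(j+1)^3}=\frac{79}8-\pi^2 .
\]
They give
\[
\int_0^{n/2}(n-2x)B(x)\,dx=\frac{n^4}{24}\left(\frac38+\frac1{216}+\frac2{27}\Big(\frac{79}8-\pi^2\Big)\right)=\frac{n^4}{24}\cdot\frac2{27}(15-\pi^2).\qedhere
\]
\end{proof}

\subsection*{Proofs of Lemmas \ref{loss} and \ref{gain}}

In both proofs, $u=r-1$, so that $0\le u<n/18$.

\begin{proof}[Proof of Lemma \ref{loss}]
Fix $j\ge3$. On the interval where $j(m)=j$, the function $\rho$ is linear with slope $-(j-1)/2$. So the values of $m$ in this interval with $u<\rho(m)\le u+1$ have total length at most $2/(j-1)$. Each of them satisfies
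\[
m=\frac{2\,(n-3j\rho(m))}{3j(j-1)}\le\frac{2\,(n-9u)}{3j(j-1)} .
\]
Summing over $j$,
\[
\Omega_r\le\frac23(n-9u)\sum_{j\ge3}\frac1{j(j-1)^2}=\frac23\Big(\frac{\pi^2}6-\frac32\Big)(n-9u)\le\frac{n-9u}{10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{gain}]
Put $h_0=|P_r|/3=n/3-r$ and $h_1=4n/9-2r$, so that $h_1-h_0+1=n/9-u>0$. Let $\omega(h)=n-4r-2h+1$ for $0\le h\le h_1$, and $\omega(h)=0$ for $h>h_1$. We must show that
\begin{equation}\label{goal}
\sum_{h\ge0}\big(\omega(h)-\Omega_r\big)\delta_r(h)\ge0 .
\end{equation}
For $h\le h_1$ we have $\omega(h)>n/9>\Omega_r$ by Lemma \ref{loss}. In particular, the terms with $h<h_0$ are nonnegative.

By (\ref{shape}), the restriction of $\delta_r$ to $h\ge h_0$ is a nonnegative combination of indicator functions of integer intervals $[h_0,h']$ with $h'<3h_0/2$. It is enough to check (\ref{goal}) for each such indicator. This is immediate if $h'\le h_1$. If $h'>h_1$, note that the interval has at most $(h_0+1)/2\le n/6$ elements. On the other hand, by Lemma \ref{loss},
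\[
\sum_{h=h_0}^{h_1}\omega(h)=\Big(\frac n9-u\Big)\Big(\frac{2n}9-u\Big)\ge\Big(\frac n9-u\Big)\frac n6\ge\Omega_r\,\frac n6 .\qedhere
\]
\end{proof}

\section{The conjectured constant is not attained}\label{sec:strict}

For point sets, the bound $B(k)$ can be improved when $k/n$ is very close to $1/2$. This follows from Dey's method \cite{D}. We include the short argument, in its well-known form with convex and concave chains.

\begin{theorem}\label{strict}
There is an absolute constant $\varepsilon>0$ such that
\[
\rcr(n)\ge\Big(\frac2{27}(15-\pi^2)+\varepsilon\Big)\binom n4-O(n^3).
\]
\end{theorem}

\begin{proof}
Assume again that $9$ divides $n$. After a small perturbation, no two lines spanned by $P$ are parallel and none is vertical. The allowable sequence of $P$ then has a half of a period that starts with the order by abscissa and transposes the pairs in order of increasing slope.

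Fix a gate $g$. Follow one of the first $g$ points until it passes gate $g$, then follow the point that replaces it, and so on. Each new point has a larger abscissa, and each new segment has a larger slope. So the segments transposed at gate $g$ split into at most $g$ paths, each the graph of a convex function. Following the last $n-g$ points instead splits the same segments into at most $n-g$ concave paths. A convex path and a concave path cross at most twice.

Hence the graph $H$ of Section \ref{sec:central}, drawn with straight edges, has at most $2(wn)^2$ crossings, where $w=n-2k-1$. By the crossing lemma \cite{ACNS,L}, a drawing of a simple graph with $n$ vertices and $e\ge4n$ edges has at least $e^3/(64n^2)$ crossings. It follows that $E_{\ge k}(P)\le6n^{4/3}w^{2/3}$.

Let $\eta=120^{-6}$, $1\le m\le\eta n$, $x=(n-m)/2$, and $k=\lfloor x\rfloor$. Then $w\le2m$, and so
\[
E_{\ge k}(P)\le10\,n^{4/3}m^{2/3}\le\tfrac1{12}\,n^{3/2}m^{1/2}.
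\]
Since $j^2\le n/m$ for $j=j(m)$, Identity (\ref{Phi}) gives $n^2/2-B(x)=\Phi_j\ge n^2/(6j)\ge\frac16n^{3/2}m^{1/2}$. Therefore
\[
N_{\lfloor x\rfloor}(P)\ge B(x)+\tfrac1{12}\,n^{3/2}m^{1/2}-n/2 .
\]
Use this in (\ref{integral}) in place of Corollary \ref{explicit} for $1\le m\le\eta n$. The right side of (\ref{balance}) increases by $\eta^{5/2}n^4/60-O(n^3)$, and the rest of the proof of Theorem \ref{crossing} is unchanged.
\end{proof}

\section{Concluding remarks}

Theorem \ref{central} and the Central Theorem of \cite{source} bound the same quantity in terms of different parameters. The gain here comes from the fact that the defects are shared by many values of $k$. As a small example, for $n=27$, $k=12$, and $(b_0,b_1,b_2)=(5,3,1)$, Theorem \ref{central} bounds the number of halving lines by $96+D_1$. The true maximum is $96$ \cite{source}.

The other conjecture of \cite{ACFLS,source}, that the series bound on $E_{\le k}(P)$ holds for every set and each individual $k$, remains open. What we have proved is its asymptotic form averaged over $k$ with the weights of Identity (\ref{identity}). Our argument allows a set to fall below $B(k)$ for some $k>4n/9$, provided that it exceeds $B(k)$ for smaller $k$. It also leaves open whether crossing-minimal sets are $3$-decomposable.

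Finally, the constant $\varepsilon$ obtained in Theorem \ref{strict} is far too small to affect the digits $0.380029$. It does show that the series $B(k)$ alone cannot determine the rectilinear crossing constant.

\end{document}
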